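# A short proof of Vernicos's theorem on volume growth in Hilbert geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernicos proved that balls in an $n$-dimensional Hilbert geometry have volume at least $c_nr^n$, that the asymptotic volume is finite exactly for polytopes, and that it is at least $c_n$ times the number of vertices. We give a short elementary proof with explicit constants. The main step applies Fubini's theorem to parallel hyperplane sections in a suitable affine chart.

## 1. Introduction

A *domain* is a non-empty open convex set $C\subset\mathbb R^n$ containing no line. Let $p\in C$ and $v\ne0$, and suppose that $p+tv\in C$ exactly when $-t^-<t<t^+$. The Hilbert norm at $p$ is

$$F(p,v)=\frac12\Big(\frac1{t^+}+\frac1{t^-}\Big),\qquad\text{where } 1/\infty=0 .$$

The $F$-length of a segment $[p,q]$ is the Hilbert distance

$$d(p,q)=\frac12\log\frac{\|q-a\|\,\|p-b\|}{\|p-a\|\,\|q-b\|}.$$

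Here $a,p,q,b$ lie in this order on a chord with endpoints $a,b$, and the two factors involving an endpoint at infinity are omitted. Write $B_C(x,r)$ for the open metric ball, $\beta_C(p)=\{v:F(p,v)<1\}$ for the tangent unit ball, $|\cdot|$ for Lebesgue measure in the relevant dimension, and $\omega_n$ for the volume of the Euclidean unit ball. The Busemann volume is

$$\operatorname{Vol}_C(A)=\omega_n\int_A\frac{dp}{|\beta_C(p)|}.$$

The norm, distance and volume are projectively invariant, and every domain is projectively equivalent to a bounded one. We call $C$ a *polytope* if its bounded models are interiors of convex polytopes.

**Theorem 1** (Vernicos [V2]). *There is $c_n>0$ such that the following hold for every domain $C\subset\mathbb R^n$ and every $x\in C$.*

1. *$\operatorname{Vol}_C B_C(x,r)\ge c_nr^n$ for all $r>0$.*
2. *The asymptotic volume $\liminf_{r\to\infty}r^{-n}\operatorname{Vol}_C B_C(x,r)$ is finite if and only if $C$ is a polytope. The same holds with $\limsup$.*
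3. *If $C$ is a polytope with $k$ vertices, its asymptotic volume is at least $c_nk$.*

*In particular, in each dimension at most finitely many combinatorial types of polytope can have smaller asymptotic volume than the simplex.*

### Previous work

The core of the theorem is part 1. The proof in [V2] is an induction that passes through the areas of metric spheres. It uses four tools:

- Benzécri's compactness theorem [Bz], to compare the Busemann and Holmes–Thompson volumes;
- approximation by smooth strictly convex domains;
- the Crofton formula for projective Finsler spaces [AF], or the minimality of flats for the Holmes–Thompson area;
- the coarea inequality of Berck, Bernig and Vernicos [BBV].

Bounds of this type for uniformly contractible manifolds also follow from the deeper filling-radius and width inequalities [G, P].

For finiteness in the case of polytopes, [V2] quotes the earlier paper [V1]. Finiteness also follows from the theorem of Bernig and of Vernicos that polytopal Hilbert geometries are bi-Lipschitz to Euclidean space; see [Be, V3].

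Vernicos and Walsh [VW] later used flag decompositions to show that the asymptotic volume of a polytope is exactly $\omega_n/(n+1)!$ times its number of flags. Faifman, Vernicos and Walsh [FVW] proved the analogue in Funk geometry. The formula of [VW] sharpens part 3, but it gives neither part 1 nor the "only if" of part 2. For the latter, [VW] cites [V2].

### What is new

We prove all of Theorem 1 without any of these results, in the following explicit form.

**Theorem 2.** *Let $C\subset\mathbb R^n$ be a domain and let $x\in C$.*

**(a)** *For all $r>0$,*
$$\operatorname{Vol}_C B_C(x,r)\ge \frac{\omega_n}{n!}\,r^n .$$

**(b)** *If $C$ is a polytope with $m$ facets, then for all $r>0$,*
$$\operatorname{Vol}_C B_C(x,r)\le\binom mn(4r)^n .$$

**(c)** *If $C$ is bounded and $\overline C$ has at least $k$ exposed points, then*
$$\liminf_{r\to\infty}\frac{\operatorname{Vol}_C B_C(x,r)}{r^n}\ge\frac{\omega_n}{2^n\,n!}\,k .$$

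*Consequently, Theorem 1 holds with $c_n=\omega_n/(2^n\,n!)$.*

The main simplification is in (a), where we slice the ball by hyperplanes instead of spheres. Hyperplane sections of $C$ are themselves Hilbert geometries, so the induction needs no surface area, no second notion of volume and no smoothing. Part (b) is a change of variables and needs no decomposition of the polytope. Part (c) is Vernicos's packing argument, which we prove in full. We do not claim that the constants are optimal.

### Two elementary facts

Let $f$ be an affine function that is positive on $C$. Since $f(p)+t\,df(v)>0$ for $-t^-<t<t^+$, the number $df(v)/f(p)$ lies in $[-1/t^+,\,1/t^-]$. This interval has length $2F(p,v)$. Hence, for any two such functions $f$ and $g$,

$$\left|\frac{df(v)}{f(p)}-\frac{dg(v)}{g(p)}\right|\le 2F(p,v)
\qquad\text{and}\qquad
\left|\log\frac{f(q)\,g(p)}{f(p)\,g(q)}\right|\le 2d(p,q). \tag{1}$$

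The second inequality is the integral of the first along $[p,q]$, and goes back to Birkhoff [Bi]. The choice $g=1$ is allowed.

Next, let $K=-K$ be a bounded convex set in the slab $\{|v_n|<w\}$, and put $K_t=K\cap\{v_n=t\}$. If $K_t$ is non-empty, then $K_0\supset\frac12(K_t-K_t)$, so $|K_t|\le|K_0|$ by the Brunn–Minkowski inequality. Therefore

$$|K|\le 2w\,|K_0|. \tag{2}$$

Brunn–Minkowski serves only to improve the constant. Indeed, $K_0$ contains a translate of $\frac12K_t$, which gives (2) with an extra factor $2^{n-1}$, and that is enough for Theorem 1.

## 2. Proof of (a)

Put $\mu_C(A)=\int_A dp/|\beta_C(p)|$. We show by induction on $n$ that
$$\mu_C\big(B_C(x,r)\big)\ge r^n/n!$$
for all domains, bounded or not. For $n=1$, the measure $\mu_C$ is half the Hilbert length, and equality holds.

Let $n\ge2$. In a bounded model of $C$, take any chord $(a,b)$ through $x$. Apply a projective map sending a supporting hyperplane at $b$ to infinity. The chord becomes a half-line from $a$ through $x$. Choose affine coordinates in which $a=0$, $x=e_n$, and $\{p_n=0\}$ is a supporting hyperplane at $a$. Then $p_n>0$ on $C$, and for every $s>0$,
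$$se_n\in C,\qquad d(x,se_n)=\tfrac12|\log s| .$$

Each section $C_s=C\cap\{p_n=s\}$ is an $(n-1)$-dimensional domain. Its norm and distance are the restrictions of those of $C$, because both are defined line by line. The triangle inequality therefore gives
$$B_C(x,r)\cap C_s\ \supset\ B_{C_s}\big(se_n,\ r-\tfrac12|\log s|\big)\qquad\text{for } e^{-2r}<s<e^{2r}.$$

Let $p\in C_s$. By (1) with $f(p)=p_n$ and $g=1$, the symmetric convex set $\beta_C(p)$ lies in the slab $\{|v_n|<2s\}$. Its section by $\{v_n=0\}$ is $\beta_{C_s}(p)$. So (2) gives
$$|\beta_C(p)|\le 4s\,|\beta_{C_s}(p)| .$$

By Fubini's theorem, the induction hypothesis and the substitution $s=e^{2t}$,

$$\begin{aligned}
\mu_C\big(B_C(x,r)\big)
&\ \ge\ \int_{e^{-2r}}^{e^{2r}}\mu_{C_s}\Big(B_{C_s}\big(se_n,\ r-\tfrac12|\log s|\big)\Big)\,\frac{ds}{4s}\\
&\ \ge\ \frac12\int_{-r}^{r}\frac{(r-|t|)^{n-1}}{(n-1)!}\,dt\ =\ \frac{r^n}{n!}. \qquad\blacksquare
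\end{aligned}$$

## 3. Proof of (b)

Take a bounded model $C=\{f_1>0,\dots,f_m>0\}$, with each $f_i$ affine. Let $A=A(p)$ be the $m\times n$ Jacobian matrix of the map
$$L=(\log f_1,\dots,\log f_m),$$
so that $(Av)_i=df_i(v)/f_i(p)$. For an $n$-element set $I\subset\{1,\dots,m\}$, put $L_I=(\log f_i)_{i\in I}$.

Let $v\ne0$. At each of the boundary points $p+t^+v$ and $p-t^-v$, some $f_i$ vanishes. Thus $-1/t^+$ and $1/t^-$ both occur as coordinates of $Av$, and so $F(p,v)\le\|Av\|$. It follows that $\beta_C(p)$ contains the ellipsoid $\{v:\|Av\|<1\}$, whose volume is $\omega_n/\sqrt{\det A^{\mathsf T}A}$. By the Cauchy–Binet formula,

$$\frac{\omega_n}{|\beta_C(p)|}\le\sqrt{\det A^{\mathsf T}A}=\Big(\sum_I\big(\det dL_I(p)\big)^2\Big)^{1/2}\le\sum_I|\det dL_I(p)| .$$

We integrate each term over $B_C(x,r)$. If the linear forms $df_i$, $i\in I$, are dependent, the term vanishes identically. Otherwise $L_I$ is a diffeomorphism onto its image, and the integral equals $|L_I(B_C(x,r))|$. By (1) with $g=1$, the set $L_I(B_C(x,r))$ lies in the cube of side $4r$ centred at $L_I(x)$. So each of the $\binom mn$ terms contributes at most $(4r)^n$. $\blacksquare$

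## 4. Proof of (c)

Let $a_1,\dots,a_k$ be distinct exposed points of $\overline C$. This means that $a_i\in\partial C$ and that some affine function $f_i$ vanishes at $a_i$ and is positive on $\overline C\setminus\{a_i\}$. Put
$$x_i=a_i+e^{-r}(x-a_i)\in C,$$
and let $r\to\infty$.

The cross-ratio formula gives $d(x,x_i)=r/2+O(1)$. We also have $f_i(x_i)=e^{-r}f_i(x)$, while $f_i(x_j)\to f_i(a_j)>0$ for $j\ne i$. So (1) gives
$$d(x_i,x_j)\ge\frac12\log\frac{f_i(x_j)\,f_j(x_i)}{f_i(x_i)\,f_j(x_j)}=r+O(1)\qquad(i\ne j).$$

Choose $M$ such that $d(x,x_i)\le r/2+M$ and $d(x_i,x_j)\ge r-2M$ for all $i$, all $j\neq i$ and all large $r$. The $k$ balls $B_C(x_i,\,r/2-M)$ are then disjoint and contained in $B_C(x,r)$. By (a),
$$\operatorname{Vol}_C B_C(x,r)\ge k\,\frac{\omega_n}{n!}\Big(\frac r2-M\Big)^n$$
for all large $r$. Divide by $r^n$ and let $r\to\infty$. $\blacksquare$

## 5. Proof of Theorem 1

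We may assume that $C$ is bounded. Put $c_n=\omega_n/(2^n\,n!)$. Part 1 follows from (a). Part 3 follows from (c), since the vertices of a polytope are exposed. By (b), the $\limsup$ in part 2 is finite for polytopes.

Suppose that $C$ is not a polytope. By (c), the $\liminf$ is infinite provided that $\overline C$ has infinitely many exposed points. This is a case of Straszewicz's theorem [S, §1.4], and we recall the standard argument.

A point of $\overline C$ at maximal Euclidean distance from a given point $z$ is exposed, by the tangent hyperplane to the sphere centred at $z$. In particular, exposed points exist. Let $Q$ be the convex hull of finitely many of them. Since $C$ is not a polytope, there is $y\in\overline C\setminus Q$. Choose $u$ with $\min_{q\in Q}\langle u,y-q\rangle>0$. For large $t$ and all $q\in Q$,
$$\|y+tu\|^2-\|q+tu\|^2=\|y\|^2-\|q\|^2+2t\langle u,y-q\rangle>0 .$$
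Hence a point of $\overline C$ farthest from $-tu$ is an exposed point outside $Q$. This proves part 2.

Finally, by (b) the simplex has asymptotic volume at most $(n+1)4^n$. By part 3, a polytope with smaller asymptotic volume has at most $(n+1)4^n/c_n$ vertices, which leaves finitely many combinatorial types. $\blacksquare$

## 6. Complements

Nothing in this section is used above.

**Spheres.** The lower bound for the area of spheres, an intermediate result in [V2], follows from the same slicing. Let $\mathcal H^j$ be the $j$-dimensional Hausdorff measure of $d$, and put $\nu_j=\mathcal H^j/\omega_j$, with $\omega_0=1$. Eilenberg's inequality [F, 2.10.25] states that, for $j\ge1$, any set $E$ and any $1$-Lipschitz real function $u$,
$$\nu_j(E)\ge\frac12\int_{\mathbb R}^*\nu_{j-1}\big(E\cap\{u=t\}\big)\,dt .$$

We claim that
$$\nu_{n-1}(\partial U)\ge \frac{2r^{n-1}}{(n-1)!}$$
for every open set $U\supset B_C(x,r)$ that is relatively compact in $C$, and in particular for the ball itself. For $n=1$, this says that $\partial U$ has at least two points. For $n\ge2$, use the chart of Section 2 and the function $u=\frac12\log p_n$, which is $1$-Lipschitz by (1). If $|t|<r$, the slice $U\cap\{u=t\}$ contains a ball of radius $r-|t|$ of the section $C_{e^{2t}}$, and its relative boundary lies in $\partial U$. By induction,
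$$\nu_{n-1}(\partial U)\ge\frac12\int_{-r}^r\frac{2(r-|t|)^{n-2}}{(n-2)!}\,dt=\frac{2r^{n-1}}{(n-1)!}.$$

**Other volumes.** Theorem 1 passes, with a different constant, to any volume uniformly comparable to Busemann's. As observed in [V2], this includes the Holmes–Thompson volume and all the "proper densities" considered there.

**Sources of the ideas.** Induction on the dimension and the packing in Section 4 come from [V2]. Our separation estimate uses a supporting hyperplane at each $a_i$ that misses the other points, a hypothesis also made explicit in [V3, §6]. This is why we use exposed points where [V2] uses extreme points. Slicing by level sets of a Lipschitz function is a standard device in metric geometry; see for example [P]. Logarithmic coordinates on polytopes go back to Birkhoff, Nussbaum, de la Harpe and Lins; see [V3]. The ellipsoid in Section 3 is the Dikin ellipsoid of interior-point methods. A related sum of logarithmic Jacobians, indexed by flags, expresses the Funk volume in [FVW].
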